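\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\epsilon}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Random QAOA Circuits Mix in Linear Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Quantum Approximate Optimization Algorithm (QAOA) for MaxCut on
an $n$-vertex graph, with the two angles of each layer chosen at random.
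Mao et al.~\cite{MYAZ} showed that for almost every graph the loss has
exponentially small variance, a barren plateau, under the assumption that the
circuit is deep enough to be a $2$-design. The depth at which this happens was
left undetermined. We prove that $O(n)$ layers suffice and that
$\Omega(n/\log n)$ layers are necessary.
The upper bound follows from a stronger fact: for all but an exponentially small
fraction of graphs, a single layer has a constant spectral gap in all
representations of $\SU(2^{n-1})\times\SU(2^{n-1})$.
Consequently $O(nt+\log(1/\eps))$ layers form an $\eps$-approximate $t$-design
for this group.
\end{abstract}

How deep can a variational quantum circuit be before a random choice of its
parameters makes it look like a random unitary? The question matters because
beyond this depth the function being optimized is exponentially flat at almost
every point, so that training from a random start is impractical. This
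phenomenon is known as a {\em barren plateau}~\cite{MBSBN}.

One of the most studied variational circuits is the QAOA of Farhi, Goldstone and
Gutmann~\cite{FGG} for MaxCut. Given a graph $G=(V,E)$ with $n$ vertices and $m$
edges, place a qubit on each vertex and let
\[
B=\sum_{j\in V}X_j,\qquad C=\sum_{jk\in E}Z_jZ_k .
\]
The circuit of depth $p$ and its {\em loss} are
\[
\cU_p=e^{-i\beta_pB}e^{-i\gamma_pC}\cdots e^{-i\beta_1B}e^{-i\gamma_1C},
\qquad
f=\langle +|\,\cU_p^\dagger\, C\,\cU_p\,|+\rangle ,
\]
where $|+\rangle$ is the uniform superposition of all $n$-bit strings.
There is a barren plateau at depth $p$ if the variance of $f$ over random angles
is $2^{-\Omega(n)}$.

A second motivation comes from the study of {\em unitary designs}, which are
distributions that imitate the low moments of Haar measure. Circuits of
independent random gates are known to converge to designs
quickly~\cite{BHH,CHHLMT,BH}. Much less is known when a few control fields are
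applied to all qubits at once, and the speed of convergence under such global
control is raised as an open question by Hu et al.~\cite{Hu}. QAOA is an extreme
example, since each layer has two parameters however large the graph is.

Both questions concern the same random walk. The operators $B$ and $C$ commute
with $J=\prod_jX_j$, whose eigenspaces $\cH_+$ and $\cH_-$ have dimension
$N=2^{n-1}$. When the angles are independent, $\cU_1,\cU_2,\ldots$ is a random
walk on the group
\[
\Gamma=\SU(\cH_+)\times\SU(\cH_-),
\]
and the rate at which its moments converge is governed by the spectral gap of
one step.

Larocca et al.~\cite{Lar} gave numerical evidence for barren plateaus in QAOA on
random graphs. Ragone et al.~\cite{Rag} and Fontana et al.~\cite{Fon} expressed
the variance through the Lie algebra of the circuit's generators, assuming that
the circuit is a $2$-design for the corresponding group. Kazi et al.~\cite{Kazi}
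determined this algebra for the variant of QAOA in which every gate has its own
angle. For the standard circuit, Mao, Yuan, Allcock and Zhang~\cite{MYAZ} proved
that for all but an $e^{-\Omega(n)}$ fraction of graphs the algebra is that of
$\Gamma$, and deduced that $\Var f=O(m/2^n)$ under the $2$-design assumption.
However, the Lie algebra describes only the limit $p\to\infty$, a limitation
stressed by Copp et al.~\cite{Copp}. Ragone et al.\ bound the required depth in
terms of the spectral gap of a layer, but to our knowledge no estimate of this
gap was available for QAOA on a typical graph, and it was not known whether the
plateau is reached at any polynomial depth.
We determine the depth up to a logarithmic factor. In what follows,
{\em almost every graph} means all but an $e^{-\Omega(n)}$ fraction of the graphs
on $V=[n]$, and all implied constants are absolute.

\begin{theorem}\label{plateau:theorem}
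Let the angles be independent and uniform in $[0,2\pi)$. There is a constant $K$
such that for almost every graph and all $p\ge Kn$,
\[
\Var f=(1+o(1))\,m/2^{n-1},
\]
and every partial derivative of $f$ has second moment $O(n^6/2^n)$.
Conversely, $\Var f\ge n^{-O(p)}$ for all $p\geq 1$ and every graph with an edge,
so a barren plateau requires $p=\Omega(n/\log n)$.
\end{theorem}

Call a random angle $\theta$ {\em $\alpha$-spread} if
$|\Ex e^{ik\theta}|\le1-\alpha$ for all integers $k\ne0$. A uniform angle is
$1$-spread.

\begin{theorem}\label{gap:theorem}
For almost every graph, whenever $\beta$ and $\gamma$ are independent and
$\alpha$-spread, $\gap(e^{-i\beta B}e^{-i\gamma C})=\Omega(\alpha)$.
\end{theorem}

The gap here is taken over all representations of $\Gamma$, so it controls
moments of every order.

\begin{corollary}\label{design:corollary}
For almost every graph and all $t\geq 1$ and $0<\eps<1$, the circuit with uniform
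angles is an $\eps$-approximate $t$-design for $\Gamma$ after
$O(nt+\log(1/\eps))$ layers. If $t\le2^{n/2}$, then $\Omega(nt/\log(nt))$ layers
are necessary, for any graph and any distribution of the angles.
\end{corollary}

We prove Theorem~\ref{gap:theorem} by comparison~\cite{DS} with the walk by
random Pauli rotations, whose gap was shown to be constant by Baer and
Haah~\cite{BH}. As in the analysis of random reversible circuits by Brodsky and
Hoory~\cite{BrHo}, we implement the moves of the faster walk by short circuits
that borrow other wires as scratch space~\cite{Bar}. The obstacle is that $B$ and
$C$ act on all the qubits together. Mao et al.\ tell qubits apart by repeatedly
splitting the vertex set according to parities of degrees, but each splitting
multiplies the length of the circuit by a constant. We therefore stop after five
splittings. At that point a form of relative property (T), due to
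Kassabov~\cite{Kas}, lets us address an arbitrary set of qubits while losing only
a constant factor in the comparison.

Since Theorem~\ref{gap:theorem} does not require uniform angles, it also applies
to small random perturbations of a given schedule.

\begin{corollary}\label{warm:corollary}
Let each angle be chosen independently and uniformly from its own interval of
length $a\le2\pi$, placed arbitrarily. For almost every graph,
$\Var f=(1+o(1))\,m/2^{n-1}$ after $O(n/a^2)$ layers.
\end{corollary}

\section{Preliminaries}

Throughout, $n\ge3$, and representations are continuous, unitary and finite
dimensional. For a representation $\rho$ of a compact group let $\Pi_\rho$ be the
projection onto the invariant vectors, which is the Haar average of $\rho$. The
{\em spectral gap} of a random element $g$ of the group is
\[
\gap(g)=1-\sup_\rho\|\Ex\rho(g)-\Pi_\rho\|.
\]
If $g_1,\ldots,g_p$ are independent and each has gap at least $1-\lambda$, then
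\begin{equation}\label{power:eqn}
\|\Ex\rho(g_p\cdots g_1)-\Pi_\rho\|\le\lambda^p .
\end{equation}
A random element $g$ of $\Gamma$ is an {\em $\eps$-approximate $t$-design} if the
channel $\Phi(Y)=\Ex\, g^{\otimes t}Y(g^\dagger)^{\otimes t}$ and the
corresponding channel $\Phi_\Gamma$ for Haar measure are such that
$\Phi-(1-\eps)\Phi_\Gamma$ and $(1+\eps)\Phi_\Gamma-\Phi$ are completely positive.

Apart from standard facts, the only result we use without proof is the following.

\begin{theorem}[Baer and Haah {\cite[Theorem 1.3]{BH}}]\label{BH:theorem}
Let $Q$ be uniform in $\{I,X,Y,Z\}^{\otimes k}\setminus\{I^{\otimes k}\}$ and let
$\theta$ be independent and uniform in $[0,2\pi)$. Then the random element
$e^{i\theta Q}$ of $\SU(2^k)$ has spectral gap at least $1/16$.
\end{theorem}

We identify subsets of $V$ with vectors in $\F^V$, and write $D_U$ for the
projection $z\mapsto z\cap U$. Let $A$ be the adjacency matrix of $G$ over $\F$,
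and let $A_{W,U}:\F^U\to\F^W$ be its submatrix with rows $W$ and columns $U$.
For disjoint $U$ and $W$, the set of edges between them is $E(U,W)$. For
$U\subseteq V$ and $F\subseteq E$ we put
\[
B_U=\sum_{j\in U}X_j,\qquad C_F=\sum_{jk\in F}Z_jZ_k,\qquad
(L_Fx)_j=\sum_{k:\,jk\in F}(x_j+x_k).
\]
Thus $L_F$ is the Laplacian of $F$ modulo $2$. We abbreviate $L=L_E$.

Let $X^x=\prod_{j\in x}X_j$ and $Z^z=\prod_{j\in z}Z_j$. A {\em Pauli} with
{\em label} $(x,z)$ is one of the two Hermitian operators
$\pm i^{|x\cap z|}X^xZ^z$. It commutes with $J$ exactly when $|z|$ is even, and
then we call it {\em even}. An even Pauli other than $\pm I,\pm J$ is
{\em proper}. A proper Pauli $P$ satisfies $\tr P=\tr JP=0$, so it is traceless
on both $\cH_+$ and $\cH_-$, and $e^{i\theta P}\in\Gamma$. Since $4$ divides $N$,
the group $\Gamma$ also contains $iI$ and $J$, and hence all even Paulis.
We write $g\propto h$ if $g$ is a scalar multiple of $h$.

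If the Paulis $P$ and $Q$ anticommute, then
\begin{equation}\label{conj:eqn}
e^{i\pi Q/4}\,P\,e^{-i\pi Q/4}=iQP .
\end{equation}
Hence conjugation by $\sigma_U=e^{i\pi B_U/4}$ or by $\tau_F=e^{i\pi C_F/4}$
maps Paulis to Paulis, and acts on labels by
\begin{equation}\label{labels:eqn}
\sigma_U:(x,z)\mapsto(x+D_Uz,\,z),\qquad
\tau_F:(x,z)\mapsto(x,\,z+L_Fx).
\end{equation}

\section{Composing global rotations}\label{compose:section}

Fix a representation $\rho$ of $\Gamma$ and a unit vector $v$, and write $gv$ for
$\rho(g)v$. For $g\in\Gamma$, and for a Hermitian operator $H$ that generates a
one-parameter subgroup of $\Gamma$, define
\[
\ell(g)=\|gv-v\|,\qquad \ell^*(H)=\sup_{\theta\in\mathbb R}\ell(e^{i\theta H}),
\qquad \delta=\max\{\ell^*(B),\ell^*(C)\}.
\]
We have $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. Therefore, for
commuting $H,H'$ and real $a,a'$,
\begin{equation}\label{rules:eqn}
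\ell^*(aH+a'H')\le\ell^*(H)+\ell^*(H'),\qquad
\ell^*(gHg^{-1})\le\ell^*(H)+2\ell(g).
\end{equation}
Our goal is to bound $\ell^*$ by $O(\delta)$ for more and more operators, with
constants that do not depend on $n$, $G$, $\rho$ or $v$. The basic tool is the
spin echo.

\begin{lemma}\label{echo:lemma}
Let $U,W,x,z\subseteq V$.
\begin{enumerate}
\item If $g\in\Gamma$ and $g\propto Z^z$, then $\ell^*(B_{U\cap z})$ and
$\ell^*(B_{U\setminus z})$ are at most $2\ell^*(B_U)+2\ell(g)$.
\item If $U\cap W=\emptyset$, then
$\ell^*(C_{E(U,W)})\le4\delta+4\ell^*(B_U)+2\ell^*(B_W)$.
\item There is $g\in\Gamma$ with $g\propto Z^{Lx}$ and
$\ell(g)\le2\delta+2\ell^*(B_x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be a sum of commuting proper Paulis, and let $g\in\Gamma$ be a multiple
of a Pauli. Then $(H-gHg^{-1})/2$ is the sum of the terms that anticommute with
$g$, and $(H+gHg^{-1})/2$ is the sum of the other terms. By (\ref{rules:eqn}),
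$\ell^*$ is at most $2\ell^*(H)+2\ell(g)$ on both. Taking $H=B_U$ gives the first
claim. For the second, start with $H=C$, keep the terms that anticommute with
$e^{i\pi B_U/2}\propto X^U$, and of these keep the terms that anticommute with
$e^{i\pi B_W/2}\propto X^W$. For the third, let $h=e^{i\pi B_x/2}\propto X^x$.
By (\ref{labels:eqn}) we can take $g=\tau_Eh\tau_E^{-1}h^{-1}$.
\end{proof}

Let $z_1$ be the set of vertices of odd degree, and let $z_{j+1}=Lz_j$ for
$1\le j\le4$. The {\em type} of a vertex is the vector in $\F^5$ that records
which of $z_1,\ldots,z_5$ contain it. The $32$ sets of vertices of a given type
are the {\em cells}. The next lemma is a quantitative form of the parity
splitting in~\cite{MYAZ}.

\begin{lemma}\label{cells:lemma}
If $U$ is a union of cells, then $\ell^*(B_U)=O(\delta)$.
\end{lemma}

\begin{proof}
The element $g_1=e^{i\pi C/2}\propto Z^{z_1}$ has $\ell(g_1)\le\delta$. Given
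$g_j\propto Z^{z_j}$ with $\ell(g_j)=O(\delta)$, part 1 of Lemma~\ref{echo:lemma}
gives $\ell^*(B_{z_j})=O(\delta)$, and part 3 gives
$g_{j+1}\propto Z^{z_{j+1}}$ with $\ell(g_{j+1})=O(\delta)$. Applying part 1 with
$g_1,\ldots,g_5$ in turn proves the claim for a single cell. Unions are covered
by (\ref{rules:eqn}).
\end{proof}

A special role is played by
\[
T=z_1,\qquad S=z_2\setminus z_1 .
\]
The set $S$ is a union of eight cells. By the definition of $L$, it consists of
the vertices that have even degree and an odd number of neighbors in $T$.

\begin{definition}
The graph $G$ is {\em generic} if the following conditions hold.
\begin{enumerate}
\item[(G1)] The set $S$ is nonempty. The only subspaces of $\F^S$ that are
invariant under $A_{S,S}$ and under $D_W$ for each of the eight cells $W$ of $S$
are $0$ and $\F^S$.
\item[(G2)] For each of the other cells $W$, the map $A_{W,S}$ is onto.
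\item[(G3)] There are an edge $ab$, a set $R$ of common neighbors of $a$ and $b$,
and a partition $W_1,\ldots,W_8$ of $V\setminus(R\cup\{a,b\})$, such that each
$A_{W_j,R}$ is onto.
\end{enumerate}
\end{definition}

\begin{lemma}\label{generic:lemma}
Almost every graph is generic.
\end{lemma}

This is proved in Section~\ref{odds:section}. On a generic graph,
Lemma~\ref{cells:lemma} extends from unions of cells to all $2^n$ sets. This is
the main step of the paper, and its proof occupies Section~\ref{address:section}.

\begin{theorem}\label{address:theorem}
If $G$ is generic, then $\ell^*(B_U)=O(\delta)$ for every $U\subseteq V$.
\end{theorem}

\section{Proof of Theorem~\ref{gap:theorem}}

By Lemma~\ref{generic:lemma} we may assume that $G$ is generic. We keep the
notation of Section~\ref{compose:section}, and derive the theorem from two lemmas.

\begin{lemma}\label{pauli:lemma}
$\ell^*(P)=O(\delta)$ for every proper Pauli $P$.
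\end{lemma}

\begin{lemma}\label{kazhdan:lemma}
$\|v-\Pi_\rho v\|=O(\delta)$.
\end{lemma}

Let $M_B=\Ex\rho(e^{-i\beta B})$, and let $P_B$ be the projection onto the
vectors fixed by all $e^{i\theta B}$. Define $M_C$ and $P_C$ in the same way.
The eigenvalues of $B$ and $C$ are integers, so
$\theta\mapsto\rho(e^{-i\theta B})$ and $\theta\mapsto\rho(e^{-i\theta C})$ are
direct sums of characters $e^{ik\theta}$ with $k\in\mathbb Z$. As the angles are
$\alpha$-spread, every vector $w$ satisfies
\[
\|M_Bw\|^2\le\|w\|^2-\alpha\|w-P_Bw\|^2,
\]
and likewise for $C$. Take any unit vector $v$ with $\Pi_\rho v=0$, and put
$w=M_Cv$, $\lambda=\|M_Bw\|$ and $s=\sqrt{(1-\lambda^2)/\alpha}$. Then
\[
\|v-P_Cv\|^2+\|w-P_Bw\|^2\le s^2 .
\]
It follows that $\|v-w\|\le2s$, and so $\|v-P_Bv\|\le3s$. Hence $\delta\le6s$.
Lemma~\ref{kazhdan:lemma} now gives $s=\Omega(1)$, that is,
$1-\lambda=\Omega(\alpha)$. Since $M_BM_C-\Pi_\rho=M_BM_C(I-\Pi_\rho)$, this
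proves the theorem.

\begin{proof}[Proof of Lemma~\ref{pauli:lemma}]
By a {\em move} we mean conjugation by some $\sigma_U$ or $\tau_{E(U,W)}$.
By Theorem~\ref{address:theorem}, Lemma~\ref{echo:lemma} and (\ref{rules:eqn}),
a move increases $\ell^*$ by $O(\delta)$. Let $a,b,R,W_1,\ldots,W_8$ be as in
(G3).

Suppose first that $P$ anticommutes with $Z_aZ_b$. By symmetry we may assume that
its label has $x_a=1$ and $x_b=0$. Since $\ell^*(X_a)=O(\delta)$, it is enough to
transform the label of $X_a$ into that of $P$ by a bounded number of moves. We
denote the current label by $(x,z)$. None of the moves below changes $x_a$ or
$x_b$, and $|z|$ stays even.

For $U\subseteq R$, the move $\tau_{E(\{a,b\},U)}$ adds
$(x_u+x_a)+(x_u+x_b)=1$ to $z_u$ for each $u\in U$, and otherwise changes only
$z_a$ and $z_b$. So one move sets $z|_R$ to any value. To change $x|_R$, set
$z|_R$ to the required difference and apply $\sigma_R$. Thus three moves set the
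pair $(x|_R,z|_R)$ to any value.

Next let $W=W_j$. We treat $R$ as scratch space. The move $\tau_{E(R,W)}$ adds to
$z|_W$ the vector $A_{W,R}(x|_R)+y$, where $y$ depends only on $x|_W$, and
otherwise changes only $z|_R$. Since $A_{W,R}$ is onto, by first setting $x|_R$
we can give $z|_W$ any value in four moves. Doing this twice, with $\sigma_W$ in
between, sets $(x|_W,z|_W)$ to any value in nine moves. The other seven parts are
not affected.

We set $W_1,\ldots,W_8$ in turn, and then $R$. After these $75$ moves the label
agrees with that of $P$ except possibly in $z_a$ and $z_b$. Both labels are even,
so these two bits are either both right or both wrong. In the latter case
$\tau_{E(\{a\},\{b\})}$ corrects them.

Now suppose that $P$ commutes with $Z_aZ_b$. A Pauli that commutes with all $X_j$
and all $Z_jZ_k$ is $\pm I$ or $\pm J$. Therefore the labels of the even Paulis
that commute with $P$ form a proper subspace of the space of even labels, and the
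same is true for $Z_aZ_b$. A vector space is not the union of two proper
subspaces, so some even Pauli $Q$ anticommutes with both $P$ and $Z_aZ_b$. The
first case applies to $Q$ and to $iQP$, and by (\ref{conj:eqn}) we get
$\ell^*(P)\le\ell^*(iQP)+2\ell^*(Q)=O(\delta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{kazhdan:lemma}]
Change the basis by
$|y_1,\ldots,y_n\rangle\mapsto|y_n\rangle\otimes|y_1+y_n,\ldots,y_{n-1}+y_n\rangle$.
Then $J$ becomes $X\otimes I$, while $X_j$ and $Z_jZ_n$ become $I\otimes X_j$ and
$I\otimes Z_j$ for $j<n$. Hence for each Pauli $Q\neq\pm I$ on $n-1$ qubits,
$I\otimes Q$ and $X\otimes Q$ correspond to commuting proper Paulis. By
Lemma~\ref{pauli:lemma} and (\ref{rules:eqn}),
\[
\ell^*\big(\tfrac12(I\pm X)\otimes Q\big)=O(\delta).
\]
This operator generates the rotations $e^{i\theta Q}$ in the factor
$\SU(\cH_\pm)$ of $\Gamma$. Let $M_\pm$ be the average of $\rho$ over these
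rotations, with $Q$ and $\theta$ as in Theorem~\ref{BH:theorem}, and let
$\Pi_\pm$ be the projection onto the vectors fixed by $\SU(\cH_\pm)$. The vector
$w=v-\Pi_\pm v$ satisfies $\|M_\pm w\|\le\frac{15}{16}\|w\|$, so
\[
\tfrac1{16}\|w\|\le\|w-M_\pm w\|=\|v-M_\pm v\|=O(\delta).
\]
Finally $\Pi_\rho=\Pi_+\Pi_-$, and therefore
$\|v-\Pi_\rho v\|\le\|v-\Pi_+v\|+\|v-\Pi_-v\|=O(\delta)$.
\end{proof}

\section{Proof of Theorem~\ref{plateau:theorem}}

We prove Corollary~\ref{warm:corollary} at the same time, so suppose for now only
that the angles are independent and $\alpha$-spread. Let $C_+$ be the restriction
of $C$ to $\cH_+$, which contains $|+\rangle$. As $J$ has zero diagonal and $C$
is diagonal, $\tr C_+=\frac12\tr C=0$ and $\tr C_+^2=\frac12\tr C^2=mN$. If
$\cU_p$ is replaced by a Haar element of $\Gamma$, then the output state is
uniform on the unit sphere of $\cH_+$. The loss then has mean $0$ and second
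moment
\[
\frac{(\tr C_+)^2+\tr C_+^2}{N(N+1)}=\frac m{N+1}.
\]
For $t=1,2$, the function $f^t$ is a matrix coefficient of the action of $\Gamma$
by conjugation on operators on $\cH_+^{\otimes t}$. It is taken between
$C_+^{\otimes t}$ and $(|+\rangle\langle+|)^{\otimes t}$, whose Hilbert--Schmidt
norms are $(mN)^{t/2}$ and $1$. By Theorem~\ref{gap:theorem} and
(\ref{power:eqn}), for almost every graph and some $\lambda=1-\Omega(\alpha)$,
\[
|\Ex f|\le\lambda^p\sqrt{mN},\qquad
\Big|\Ex f^2-\frac m{N+1}\Big|\le\lambda^pmN .
\]
Thus $|\Var f-m/(N+1)|\le2\lambda^pmN$. This is $o(m/N)$ when $p\ge Kn/\alpha$
and $K$ is a large enough constant. Taking $\alpha=1$ gives the variance in
Theorem~\ref{plateau:theorem}. If $\theta$ is uniform in an interval of length
$a\le2\pi$, then $|\Ex e^{ik\theta}|=|\sin(ka/2)/(ka/2)|\le1-\Omega(a^2)$ for all
integers $k\ne0$, which gives Corollary~\ref{warm:corollary}.

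From here on the angles are uniform. The loss is a trigonometric polynomial of
degree at most $2\max(m,n)\le n^2$ in each of the $2p$ angles, and
$\Var f=\sum_{k\ne0}|\hat f(k)|^2$. By Parseval's identity every partial
derivative has second moment at most $n^4\Var f$, which yields the bound on the
derivatives.

It remains to bound the variance from below. The vector $|+\rangle$ is an
eigenvector of $B$ with eigenvalue $n$. The vector $C|+\rangle$ has squared norm
$m$ and is an eigenvector of $B$ with eigenvalue $n-4$. Hence at the point where
all angles are zero,
\[
\frac{\partial^2f}{\partial\beta_1\partial\gamma_1}
=\langle+|\,C^2B+BC^2-2CBC\,|+\rangle=2nm-2(n-4)m=8m .
\]
There are at most $(2n^2+1)^{2p}$ frequencies, so by the Cauchy--Schwarz
inequality
\[
8m\le n^4\sum_{k\ne0}|\hat f(k)|\le n^4(2n^2+1)^p\sqrt{\Var f}.
\]
Therefore $\Var f\ge n^{-O(p)}$ whenever $m\ge1$. \qed

\section{Proof of Theorem~\ref{address:theorem}}\label{address:section}

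The plan is to show that a bounded number of short circuits act on the labels of
Paulis as elementary $2\times2$ block matrices, and to conclude that $v$ is
almost fixed, up to phases, by a large group of Paulis. We begin with the
inequality that makes this possible. It is a version over $\F$ of Kassabov's
relative property (T) for elementary matrices over a finitely generated
ring~\cite{Kas}, and the argument goes back to Burger~\cite{Bur} and
Shalom~\cite{Sha}. We give the proof in the form we need. For a real function
$\psi$ on a finite set, $\|\psi\|_\Omega$ denotes the $\ell_2$ norm of its
restriction to $\Omega$.

\begin{lemma}\label{relT:lemma}
Let $M=\F^S$, let $A_1,\ldots,A_r$ be symmetric matrices acting on $M$, where
$r\ge1$, and let $u\in M$ lie in no proper subspace invariant under all of them.
Put $A_0=I$ and
\[
\Omega_0=\{(\xi,\eta)\in M^2:\ \xi\cdot u=1\mbox{ or }\eta\cdot u=1\}.
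\]
Suppose that $\psi:M^2\to\mathbb R$ satisfies $\|\psi\|_{\Omega_0}\le\eps$, and
that $\|\psi-\psi\circ\phi\|\le\eps$ for each of the maps
\begin{equation}\label{maps:eqn}
\phi(\xi,\eta)=(\eta,\xi)\qquad\mbox{and}\qquad
\phi(\xi,\eta)=(\xi+A_j\eta,\eta),\quad0\le j\le r .
\end{equation}
Then $\|\psi\|_{M^2\setminus\{(0,0)\}}=O(\sqrt r\,\eps)$.
\end{lemma}

\begin{proof}
Let $d(\xi)$ be the least $k\ge0$ such that $\xi\cdot A_{j_1}\cdots A_{j_k}u=1$
for some $j_1,\ldots,j_k\in[r]$, with $d(0)=\infty$. The assumption on $u$ makes
$d(\xi)$ finite for $\xi\ne0$. If $d(\xi)\ne d(\eta)$, then
$d(\xi+\eta)=\min(d(\xi),d(\eta))$. If $0<d(\eta)<\infty$, then since the
matrices are symmetric we can fix an index $j(\eta)\in[r]$ with
$d(A_{j(\eta)}\eta)<d(\eta)$.

Partition $M^2\setminus\{(0,0)\}$ into $\Omega_1,\Omega_2,\Omega_3$ according to
whether $d(\xi)$ is smaller than, equal to, or larger than $d(\eta)$, and let
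$q_k=\|\psi\|_{\Omega_k}$. Whenever $\phi$ maps $\Omega$ injectively into
$\Omega'$, we have
$\|\psi\|_\Omega\le\|\psi\|_{\Omega'}+\|\psi-\psi\circ\phi\|_\Omega$.
The swap maps $\Omega_1$ into $\Omega_3$, and $(\xi,\eta)\mapsto(\xi+\eta,\eta)$
maps $\Omega_3$ into $\Omega_2$. Therefore
\[
q_1\le q_3+\eps,\qquad q_3\le q_2+\eps .
\]
On $\Omega=(\Omega_2\cup\Omega_3)\setminus\Omega_0$ we have $0<d(\eta)<\infty$
and $d(\eta)\le d(\xi)$. Hence $\phi(\xi,\eta)=(\xi+A_{j(\eta)}\eta,\eta)$ maps
$\Omega$ into $\Omega_1$. This map is injective because it preserves $\eta$.
At each point it agrees with one of $r$ maps from (\ref{maps:eqn}), so
$\|\psi-\psi\circ\phi\|_\Omega\le\sqrt r\,\eps$. Adding the contribution of
$\Omega_0$, we get
\[
\sqrt{q_2^2+q_3^2}\le q_1+(\sqrt r+1)\eps\le q_3+(\sqrt r+2)\eps .
\]
The left side is at least $(q_2+q_3)/\sqrt2\ge\sqrt2\,q_3-\eps$. Thus
$(\sqrt2-1)q_3\le(\sqrt r+3)\eps$, and the displayed inequalities then bound
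$q_1$ and $q_2$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{address:theorem}]
Let $M=\F^S$, and consider the following subgroups of $\Gamma$:
\[
\cP=\{i^kX^xZ^z:\ x\subseteq S,\ |z|\mbox{ even}\},\qquad
\cZ=\{i^kZ^z:\ z\cap S=\emptyset,\ |z|\mbox{ even}\}.
\]
The map $i^kX^xZ^z\mapsto(x,z\cap S)$ is a homomorphism from $\cP$ to $M^2$ with
kernel $\cZ$. Since $S$ is nonempty so is $T$, and a vertex of $T$ can be used to
correct the parity of $z$. Hence the map is onto, and $\cP/\cZ\cong M^2$.
Let $\Gamma_0$ be the centralizer of $\cZ$ in $\Gamma$. It contains $\cP$, all
the elements $\tau_F$, and all $e^{i\theta B_U}$ with $U\subseteq S$.

\medskip\noindent{\em The elementary matrices.}
By (\ref{labels:eqn}), the following elements of $\Gamma_0$ normalize $\cP$ and
act on $M^2$ as indicated:
\[
\begin{array}{ll}
\sigma_W:&(x,z)\mapsto(x+D_Wz,\,z),\qquad W=S\mbox{ or a cell of }S,\\[2pt]
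\tau_E:&(x,z)\mapsto(x,\,z+A_{S,S}\,x),\\[2pt]
\tau_{E(T,V\setminus T)}:&(x,z)\mapsto(x,\,z+x).
\end{array}
\]
The second line holds because the vertices of $S$ have even degree. The third
holds because $x$ vanishes on $T$ and each vertex of $S$ has an odd number of
neighbors in $T$. In effect, the qubits of $T$ are borrowed to supply the
single-qubit $Z$ rotations that QAOA lacks. By Lemmas~\ref{echo:lemma} and
\ref{cells:lemma}, all of these elements have $\ell=O(\delta)$.

The product $\sigma_S\,\tau_{E(T,V\setminus T)}\,\sigma_S$ acts as the swap
$(x,z)\mapsto(z,x)$. Conjugating $\sigma_W$ by it gives
$(x,z)\mapsto(x,z+D_Wx)$. Let $A_0=I$, and let $A_1,\ldots,A_9$ be the nine
symmetric matrices in (G1). We have shown that the swap and all the maps
$(x,z)\mapsto(x,z+A_jx)$ are induced by elements of $\Gamma_0$ with
$\ell=O(\delta)$. These maps are involutions. They act on the characters
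$(x,z)\mapsto(-1)^{\xi\cdot x+\eta\cdot z}$ of $M^2$ by the maps
(\ref{maps:eqn}).

\medskip\noindent{\em Removing the phases.}
The group $\cZ$ need not act trivially under $\rho$, so we use the standard
device of tensoring with the conjugate representation. Decompose the space of
$\rho$ as $\bigoplus_\chi\cK_\chi$ according to the characters $\chi$ of the
abelian group $\cZ$, and write $v=\sum_\chi v_\chi$. Indices with $v_\chi=0$ are
omitted from the sums below. Each $\cK_\chi$ is invariant under $\Gamma_0$. Hence
$\Gamma_0$ acts on $\cK'=\bigoplus_\chi\cK_\chi\otimes\overline{\cK_\chi}$, and
$\cZ$ acts trivially there. For $g\in\Gamma_0$ let
\[
\ell'(g)=\|gv'-v'\|,\qquad\mbox{where}\quad
v'=\sum_\chi\frac{v_\chi\otimes\overline{v_\chi}}{\|v_\chi\|}.
\]
We claim that for all $g,h\in\Gamma_0$,
\begin{equation}\label{phase:eqn}
\ell'(g)\le\sqrt2\,\ell(g),\qquad\ell(g^{-1}hg)\le\ell(h)+2\ell'(g).
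\end{equation}
Indeed, with $c_\chi=\langle v_\chi|gv_\chi\rangle/\|v_\chi\|^2$ we have
\[
\ell(g)^2=2\sum_\chi\|v_\chi\|^2(1-\mathrm{Re}\,c_\chi),\qquad
\ell'(g)^2=2\sum_\chi\|v_\chi\|^2(1-|c_\chi|^2),
\]
and $1-|c_\chi|^2\le2(1-\mathrm{Re}\,c_\chi)$ gives the first inequality. For the
second, let $\Lambda$ act on each $\cK_\chi$ as a scalar $\lambda_\chi$ of
modulus one, chosen so that $c_\chi=\lambda_\chi|c_\chi|$. Then
\[
\|gv-\Lambda v\|^2=2\sum_\chi\|v_\chi\|^2(1-|c_\chi|)\le\ell'(g)^2 .
\]
The operator $\Lambda$ is unitary and commutes with $\rho(h)$, so
\[
\ell(g^{-1}hg)=\|hgv-gv\|\le\|h\Lambda v-\Lambda v\|+2\ell'(g)=\ell(h)+2\ell'(g).
\]

\medskip\noindent{\em Subsets of $S$.}
The abelian group $\cP/\cZ\cong M^2$ acts on $\cK'$. Let $\psi(\xi,\eta)$ be the
norm of the component of $v'$ on which it acts by the character $(\xi,\eta)$.
An element $g\in\Gamma_0$ that induces one of the maps $\phi$ in (\ref{maps:eqn})
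permutes the eigenspaces according to $\phi$. The components of $gv'$ therefore
have norms $\psi\circ\phi$, and the triangle inequality in each eigenspace gives
$\|\psi-\psi\circ\phi\|\le\ell'(g)$. For the elements constructed above this is
$O(\delta)$, by (\ref{phase:eqn}).

Let $u$ be the all-ones vector of $M$. The element $h=e^{i\pi B_S/2}=i^{|S|}X^S$
of $\cP$ has image $(u,0)$ in $M^2$, so
\[
4\sum_{(\xi,\eta):\,\xi\cdot u=1}\psi(\xi,\eta)^2=\ell'(h)^2=O(\delta^2).
\]
Together with the bound for the swap, this gives $\|\psi\|_{\Omega_0}=O(\delta)$.
By (G1), Lemma~\ref{relT:lemma} applies with $r=9$. The component of $v'$ at
$(0,0)$ is fixed by $\cP$, and consequently
\[
\ell'(g)\le2\|\psi\|_{M^2\setminus\{(0,0)\}}=O(\delta)
\qquad\mbox{for all }g\in\cP .
\]
Given $U\subseteq S$, choose $g=Z^z\in\cP$ with $z\cap S=U$. Then
$B_U=(B_S-g^{-1}B_Sg)/2$. By (\ref{rules:eqn}), and by (\ref{phase:eqn}) applied
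to the rotations $e^{i\theta B_S}$,
\[
\ell^*(B_U)\le2\ell^*(B_S)+2\ell'(g)=O(\delta).
\]

\medskip\noindent{\em Arbitrary sets.}
Let $U$ be a subset of a cell $W$ outside $S$. By (G2) there is $x\subseteq S$
with $A_{W,S}\,x=U$. As $x$ vanishes on $W$, this says that $W\cap Lx=U$. We have
just shown that $\ell^*(B_x)=O(\delta)$, and $\ell^*(B_W)=O(\delta)$ by
Lemma~\ref{cells:lemma}. Parts 3 and 1 of Lemma~\ref{echo:lemma} now give
$\ell^*(B_U)=O(\delta)$. Every subset of $V$ is the disjoint union of a subset of
$S$ and of subsets of the other $24$ cells, so (\ref{rules:eqn}) finishes the
proof.
\end{proof}

\section{Odds and ends}\label{odds:section}

The adjacency matrix of a uniformly random graph is a uniformly random
alternating form over $\F$. We use this through the following observation.

\begin{lemma}\label{expose:lemma}
Let $A$ be a uniformly random alternating form on $\F^s$, and let
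$y_1,\ldots,y_r$ be fixed linearly independent vectors. Given
$Ay_1,\ldots,Ay_{r-1}$, the vector $Ay_r$ is uniform on an affine subspace of
dimension $s-r$. Given $Ay_1,\ldots,Ay_r$, the restriction of the form to any
fixed subspace that meets the span of $y_1,\ldots,y_r$ trivially is uniform.
\end{lemma}

\begin{proof}
Extend the vectors to a basis $y_1,\ldots,y_s$, which for the second claim we
take to include a basis of the subspace. The bits $y_j\cdot Ay_k$ with $j<k$ are
independent and uniform, and knowing $Ay_j$ means knowing the bits that involve
the index $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{generic:lemma}]
Let $G$ be uniformly random and let $z_0$ be the all-ones vector. Then $z_1=Az_0$
and $z_{j+1}=Az_j+(z_1\cap z_j)$ for $j\ge1$. So for fixed vectors
$\zeta_1,\ldots,\zeta_j$, and $\zeta_0=z_0$, the event
$(z_1,\ldots,z_j)=(\zeta_1,\ldots,\zeta_j)$ says exactly that
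$A\zeta_0,\ldots,A\zeta_{j-1}$ take prescribed values.

By Lemma~\ref{expose:lemma}, conditioned on any linearly independent values of
$z_0,\ldots,z_{j-1}$, the vector $z_j$ takes each value with probability at most
$2^{j-n}$. It follows that $z_0,\ldots,z_4$ are dependent with probability
$O(2^{-n})$, and that each value of $(z_1,\ldots,z_5)$ for which they are
independent has probability at most $2^{15-5n}$. Call a $5$-tuple of vectors
{\em balanced} if all its cells have size between $0.99n/32$ and $1.01n/32$. By
the Chernoff bound, only an $e^{-\Omega(n)}$ fraction of the $2^{5n}$ tuples are
not balanced. Therefore $(z_1,\ldots,z_5)$ is balanced with probability
$1-e^{-\Omega(n)}$.

Condition on a balanced value. All types occur, so $z_0,\ldots,z_4$ are
independent. A nonzero vector in their span is a nonzero affine function of the
type, and its support contains at least $16$ cells. For a cell $W$ outside $S$,
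the set $S\cup W$ has only nine cells, so $\F^{S\cup W}$ meets the span
trivially. By Lemma~\ref{expose:lemma}, the graph induced on $S\cup W$ is still
uniformly random. In particular $A_{W,S}$ is a uniform matrix, and it fails to be
onto with probability at most $2^{|W|-|S|}=e^{-\Omega(n)}$. This gives (G2).

For (G1), let $s=|S|$, and note that each cell has at most $s/7$ vertices. The
nine matrices are symmetric, so the orthogonal complement of an invariant
subspace is invariant. Hence if (G1) fails there is an invariant subspace $Y$ of
dimension $r$, with $1\le r\le s/2$. Being invariant under the projections, $Y$
has a basis $y_1,\ldots,y_r$ in which each vector is supported on one cell. There
are at most $(8\cdot2^{s/7})^r$ such bases. The form $A_{S,S}$ is uniform, so for
a fixed basis Lemma~\ref{expose:lemma} gives
\[
\Pr[A_{S,S}\,y_j\in Y\mbox{ for all }j]\le\prod_{j=1}^r2^{r-(s-j)}
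=2^{r(3r/2+1/2-s)}\le2^{r(1/2-s/4)} .
\]
Thus (G1) fails with probability at most
$\sum_{r\ge1}2^{r(4+s/7-s/4)}=e^{-\Omega(n)}$.

For (G3) we drop the conditioning. Fix two vertices $a,b$, expose the pairs that
contain one of them, and let $R$ be the set of their common neighbors. With
probability $1-e^{-\Omega(n)}$ we have $|R|\ge n/5$. Split the remaining vertices
into eight parts $W_j$ of size at most $\lceil n/8\rceil$. The matrices
$A_{W_j,R}$ have not been exposed, so each fails to be onto with probability at
most $2^{\lceil n/8\rceil-n/5}$. By a union bound, with probability
$1-e^{-\Omega(n)}$ this succeeds for all pairs $a,b$, and at least one pair is an
edge.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{design:corollary}]
The upper bound is the usual passage from a gap to a design~\cite{BHH}, which we
check for $\Gamma$. Regard $g^{\otimes t}$ as a vector, and let $\mathcal A$ be
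the span of these vectors over $g\in\Gamma$. The Choi matrix $\cJ$ of the channel
$\Phi$ is the average outer product of $\cU_p^{\otimes t}$ with itself. Both
$\cJ$ and the Choi matrix $\cJ_\Gamma$ of $\Phi_\Gamma$ are supported on
$\mathcal A$. By Schur orthogonality, the eigenvalues of $\cJ_\Gamma$ on
$\mathcal A$ are the ratios of multiplicity to dimension of the irreducible
constituents of $g\mapsto g^{\otimes t}$. So they are at least $2^{-nt}$.

The entries of $\cJ-\cJ_\Gamma$ are a rearrangement of those of
$\Ex\rho(\cU_p)-\Pi_\rho$, where
$\rho(g)=g^{\otimes t}\otimes\bar g^{\otimes t}$ has dimension $4^{nt}$. Passing
through the Hilbert--Schmidt norm, Theorem~\ref{gap:theorem} and
(\ref{power:eqn}) give $\|\cJ-\cJ_\Gamma\|\le2^{nt}\lambda^p$ with
$\lambda=1-\Omega(1)$. Hence $(1-\eps)\cJ_\Gamma\le\cJ\le(1+\eps)\cJ_\Gamma$ as
soon as $4^{nt}\lambda^p\le\eps$.

Conversely, if $\cJ\ge(1-\eps)\cJ_\Gamma$ with $\eps<1$, then the rank of $\cJ$
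is at least $\dim\mathcal A\ge\dim\mathrm{Sym}^t(\cH_+)\ge(N/t)^t$. On the other
hand, $\cU_p^{\otimes t}$ is a trigonometric polynomial of degree at most $tn^2$
in each angle, so its values span a space of dimension at most $(2tn^2+1)^{2p}$.
For $t\le2^{n/2}$ this forces $p=\Omega(nt/\log(nt))$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{plateau:theorem} places the onset of the barren plateau between
$\Omega(n/\log n)$ and $O(n)$ layers, and we do not know which of the two is the
truth. The lower bound would be tight if the operator norm in the definition of
the gap were $n^{-\Omega(1)}$ for uniform angles. Our argument only bounds it
away from one, and we have not tried to optimize the constants.

The randomness of the graph enters only through Lemma~\ref{generic:lemma}, so all
the results hold for every generic graph. It seems likely that a variant of the
definition with more cells covers random graphs of any constant density. Regular
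graphs need a different idea. There $z_1$ is $\emptyset$ or $V$, the set $S$ is
empty, and the parities of the degrees carry no information.

Finally, the results concern random angles. They do not limit the performance of
QAOA at carefully chosen angles, although Corollary~\ref{warm:corollary} shows
that at depth $p$ independent errors of order $\sqrt{n/p}$ in those angles
already bring the loss down to its Haar behavior.

\end{document}
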